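\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\s}{\mathfrak s}
\newcommand{\cU}{\mathscr U}
\newcommand{\cV}{\mathscr V}
\newcommand{\HFm}{\mathbf{HF}^-}
\newcommand{\CL}{\mathbb{CF}}
\newcommand{\HL}{\mathbb{HF}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\step}[1]{\par\medskip\noindent{\bf Step #1}\quad}

\title{The periodic Floer homology of a separating Dehn twist\\ in all degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the mod 2 periodic Floer homology of every power of a separating Dehn twist on a closed surface of genus $g$, in every degree $d\ne g-1$. Hutchings and Sullivan treated a single twist when both sides of the curve have genus at least $2d$. We show that their rank is correct exactly when both sides have genus at least $d$. More generally, we compute the periodic Floer homology of every multitwist whose nonseparating curves are homologically independent. The main tool is an extension of lattice homology to plumbing trees of surfaces of arbitrary genus.
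\end{abstract}

\section{Introduction}

Let $\Sigma$ be a closed connected surface of genus $g$, and let $\phi$ be an area-preserving diffeomorphism of $\Sigma$, with mapping torus
\[
Y_\phi=[0,1]\times\Sigma\,/\,(1,x)\sim(0,\phi(x)).
\]
Given a class $h\in H_1(Y_\phi)$ of degree $d=h\cdot[\Sigma]$, the periodic Floer homology (PFH) $HP_*(\phi,h)$ is built from unions of periodic orbits in the class $h$ and from embedded pseudoholomorphic curves in $\R\times Y_\phi$, called flow lines. We take coefficients in $\F=\Z/2$ and write $HP_*(\phi,d)$ for the sum over the classes of degree $d$. Throughout we assume $d\neq g-1$, as monotonicity requires, and we put
\[
k=|d-g+1|.
\]

Suppose that $\phi$ is a multitwist, that is, a product of powers of Dehn twists along disjoint curves. Hutchings and Sullivan \cite{HS} described the part $\delta_0$ of the differential which counts flow lines that do not wrap around any complementary region of the curves. To control the other flow lines they assumed that these regions have large genus compared to $d$. Our aim is to do without this assumption.

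\paragraph{Results}
Let $\rho(M)=\lfloor M^2/4\rfloor$ for $M\ge0$, and $\rho(M)=0$ for $M<0$.

\begin{theorem}\label{thm:rank}
Let $\phi$ be the $n$th power, $n\ne0$, of the Dehn twist along a curve which separates $\Sigma$ into pieces of genus $g_0,g_1\ge1$. For every $d\ge 0$ with $d\ne g-1$,
\begin{multline*}
\dim HP_*(\phi,d)=\dim H_*(\Sym^d\Sigma)\\
+2\sum_{a_0=1}^{g_0}\sum_{a_1=1}^{g_1}\binom{2g_0}{g_0+a_0}\binom{2g_1}{g_1+a_1}
\Big((|n|-1)\rho(M)+\rho(M-1)\Big),
\end{multline*}
where $M=\min\{a_0+a_1-k,\,2a_0,\,2a_1\}$.
\end{theorem}

Theorem~\ref{thm:graded} refines this by giving the $\Z/2k$-grading. For $n=1$, \cite[Thm.~5.4]{HS} computes $H_*(\delta_0)$ and shows that it equals the PFH if $g_0,g_1\ge2d$. We find the exact range.

\begin{corollary}\label{cor:sharp}
For $n=1$, we have $\dim HP_*(\phi,d)=\dim H_*(\delta_0)$ if $d\le\min(g_0,g_1)$, and $\dim HP_*(\phi,d)<\dim H_*(\delta_0)$ otherwise.
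\end{corollary}

For example, if $g_0=g_1=3$ and $d=4$, the two dimensions are $1314$ and $1374$. So wrapping flow lines do contribute to the differential for regions of any positive genus, a point left open in \cite[\S5.5]{HS}.

These results come from a general formula. Theorem~\ref{thm:multi} expresses the graded PFH of any multitwist along separating curves, with twists of either sign, as the cohomology of explicit cubical sets. Theorem~\ref{thm:loops} determines the rank when homologically independent nonseparating curves are added. Neither has a hypothesis on the genera. Multitwists with a homological relation among the nonseparating curves are not covered; see \S\ref{sec:general}.

\paragraph{Motivation and earlier work}
For $d=1$, PFH is fixed point Floer homology, which is known for multitwists \cite{G}. By the isomorphisms of Lee--Taubes \cite{LT} and Kutluhan--Lee--Taubes \cite{KLT}, PFH is a version of the Heegaard Floer homology of $Y_\phi$. Ozsv\'ath and Szab\'o \cite{OS1} computed $HF^+$ in nontorsion spin-c structures for the identity and for a nonseparating twist. Jabuka and Mark \cite{JM1,JM2} did so, over $\Z$, for powers of a nonseparating twist and for powers of a separating twist with $g_1=1$. These are the closest earlier results, and Theorem~\ref{thm:rank} agrees with the ranks in \cite{JM2}. The knot Floer homology of boundary twists is studied in \cite{V}. When $g_0,g_1\ge2$ and $2\le d<g-1$, we know of no earlier computation outside the range of \cite{HS}.

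A second motivation comes from plumbings. N\'emethi's lattice homology \cite{N} computes the Heegaard Floer homology of a plumbing tree of spheres, by a theorem of Zemke \cite{Z3}. Zemke asks there for an extension to surfaces of higher genus and to self-plumbings. Theorem~\ref{thm:lattice} gives the extension to higher genus. Seifert fibered spaces over a base of positive genus were treated earlier in \cite{OS3}.

\paragraph{Remarks on the proofs}
We count no flow lines. The mapping torus of a separating multitwist bounds a plumbing, in which genus enters through connected sums with the Borromean knot. The key observation is that, mod 2, the surgery data of the Borromean knot splits into pieces that also occur for connected sums of the core of $\R P^3$. Thus genus can be traded for leaves of weight $-2$, and Zemke's theorem forces a spectral sequence to degenerate (\S\ref{sec:lattice}). For a single curve, what is left is an elementary problem about subsets of the plane (\S\ref{sec:single}). Our two eliminations of lattice coordinates follow the idea of the reduction theorem of L\'aszl\'o and N\'emethi \cite{LN}.

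\section{Review of the Floer homologies}\label{sec:review}

Write $R=\F[[U]]$, and let $\HFm$ denote Heegaard Floer homology with coefficients in $R$.

\paragraph{PFH of a multitwist}
Let $\phi$ be the product of the $n_i$th powers of the positive twists along disjoint curves $\gamma_i$, with $n_i\neq0$, perturbed as in \cite[\S5.1]{HS}. Put $Y=Y_\phi$. We always assume:
\begin{itemize}
\item[$(\dagger)$] $g\ge1$, and the nonseparating curves $\gamma_1,\dots,\gamma_l$ are linearly independent in $H_1(\Sigma)$.
\end{itemize}
Then $H_2(Y)=\Z[\Sigma]\oplus T$, where $T\simeq\Z^{2g-l}$ is spanned by the tori $S^1\times\zeta$ with $\zeta$ a loop missing the $\gamma_i$. Each class $h$ determines a spin-c structure $\s_h$, with $\langle c_1(\s_h),[\Sigma]\rangle=2(d-g+1)$. By the proof of \cite[Lem.~5.1]{HS}, all generators lie in classes for which $c_1(\s_h)$ vanishes on $T$, and these classes are monotone. We consider only these classes. There are $|\mathrm{Tors}\,H_1(Y)|=|n_1\cdots n_l|$ of them in each degree, and each gives a relatively $\Z/2k$-graded group.

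\begin{theorem}[{\cite[\S1]{LT}, \cite[Thms.~31.1.1, 31.1.2, 31.5.1]{KM}, \cite{KLT}}]\label{thm:iso}
With the relative grading reversed, $HP_*(\phi,h)$ is dual to $HF^+(Y,\s_h)$ if $d<g-1$, and to the uncompleted group $HF^-(Y,\s_h)$ if $d>g-1$.
\end{theorem}

\begin{proposition}\label{prop:theta}
With the relative grading reversed, $HP_*(\phi,h)\simeq\HFm(Y,\s_h)^\vee\oplus\Theta$. Here $\Theta=0$ if $d<g-1$, while if $d>g-1$ then $\Theta$ has dimension $2^{2g-l-1}$ in each of the $2k$ degrees.
\end{proposition}

\begin{proof}
We first compute $HF^\infty(Y,\s_h)$. By \cite{KLT} and \cite[\S35.1]{KM}, it is the coupled Morse homology of $\mathbb T=H^1(Y;\R)/H^1(Y;\Z)$ with its family of Dirac operators. The Chern character of this family is given by $c_1(\s_h)/2$ and the triple cup product. The splitting of $H_2(Y)$ gives $\mathbb T=S^1\times\mathbb T'$. Both classes vanish on $\mathbb T'$, the second because three generic loops in $\Sigma$ have no common point. So the family is nullhomotopic on $\mathbb T'$, and the coupled homology of $\mathbb T'$ is the $\Z$-graded group $H_*(\mathbb T')\otimes\F[U^{\pm1}]$. The coupled complex of $\mathbb T$ is the cone of $1+\mu$, where the continuation map $\mu$ around $S^1$ induces an automorphism of this group of degree $\pm2k$. Hence $1+\mu$ is injective on homology, and its cokernel has dimension $2^{2g-l-1}$ in each degree mod $2k$.

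Since $\s_h$ is nontorsion, $HF^+$ is finite dimensional, so $U$ acts nilpotently on it. The map $HF^\infty\to HF^+$ therefore vanishes, and we get an exact sequence $0\to HF^+\to HF^-\to HF^\infty\to0$. It splits into the parts on which $U$ is nilpotent and invertible, and the nilpotent part is $\HFm$. Now apply Theorem~\ref{thm:iso}.
\end{proof}

\paragraph{The surgery formula}
Let $J$ be a framed, rationally nullhomologous knot in a closed 3-manifold. Its surgery module $\mathcal X(J)$ \cite{Z1,Z2} consists of the knot Floer complex $C(J)$ over $\F[\cU,\cV]$, where $U=\cU\cV$, together with two maps $\sigma,\tau\colon C(J)\to\cV^{-1}C(J)$. The map $\sigma$ is localization. The map $\tau$ is localization at $\cU$ followed by a homotopy equivalence called the flip map, and satisfies $\tau\cU=\cV^{-1}\tau$ and $\tau\cV=\cU\cV^2\tau$. It preserves the Alexander grading when the framing is the rational longitude. Nullhomologous knots $J$ will carry the Seifert framing.

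Let $L=\bigcup_{v\in V}L_v$ be a framed link with nullhomologous components. Its surgery complex \cite{MO,Z2} is a cube indexed by the subsets $E\subset V$. At $E$ sits a completion of the link Floer complex, with $\cV_v$ inverted for $v\notin E$. The differential is a sum of maps $\Phi^{\vec M}$ from $E$ to $E\setminus M$, one for each oriented sublink $\vec M$. Given knots $J_v$ as above, we form a new cube $\mathcal C(L;J)$, the box tensor product. At each $E$ we take the completed tensor product with the $C(J_v)$ over the rings $\F[\cU_v,\cV_v]$. We tensor $\Phi^{\vec M}$ with $\sigma$ at each positively oriented component of $\vec M$, and with $\tau$ at each negatively oriented one.

\begin{theorem}[Zemke {\cite[\S12]{Z1}, \cite[\S1.3]{Z2}}]\label{thm:sum}
The homology of $\mathcal C(L;J)$ depends only on the homotopy types of the $\mathcal X(J_v)$. As an $R$-module, it is $\HFm$ of surgery on the link $\bigcup_vL_v\#J_v$, with the framings added. If the $J_v$ are nullhomologous, then $\mathcal C(L;J)$ is a model for the surgery complex of this link. In particular it carries the splitting by spin-c structures, read off from the total Alexander grading, and the relative Maslov grading.
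\end{theorem}

\paragraph{Lattice homology}
Let $G$ be a tree with vertex set $V$ and integer weights $m_v$. Let $Q$ be its intersection form on $\Z^V$, so that $Q(e_v,e_v)=m_v$, and $Q(e_u,e_v)$ is $1$ for adjacent vertices and $0$ for other pairs. The plumbing of spheres along $G$ has boundary $Y(G)$, which is surgery on a link $L_G\subset S^3$. For a characteristic covector $K$, put
\[
\chi_K(x)=-\tfrac12\big(K(x)+Q(x,x)\big).
\]
For $v\in E\subset V$, let $\alpha_v=\alpha_v(K,E)$ and $\beta_v=\beta_v(K,E)$ be the amounts by which the maximum of $\chi_K$ on $\{0,1\}^E$ exceeds its maximum on the faces $x_v=0$ and $x_v=1$ respectively. The lattice complex is $\CL(G)=\prod_{K,E}R\,[K,E]$, with
\begin{equation}\label{eq:lat}
\partial[K,E]=\sum_{v\in E}\Big(U^{\alpha_v}[K,E-v]+U^{\beta_v}[K+2Qe_v,E-v]\Big).
\end{equation}
Its homology is denoted $\HL(G)$. We write $e_v^*$ for the dual basis.

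\begin{theorem}\label{thm:known}
{\rm(a) \cite[Prop.~4.4]{OSS}} In the surgery complex of $L_G$, the homology at $E$ in each Alexander grading is free of rank one over $R$. The generators can be labelled $[K,E]$ so that raising the $v$th Alexander grading by one adds $2e_v^*$ to $K$, and so that $\Phi^{L_v}$ and $\Phi^{-L_v}$ induce the two terms in \eqref{eq:lat}.

{\rm(b) \cite[Thm.~1.1]{Z3}} There is an isomorphism of $R$-modules $\HL(G)\simeq\HFm(Y(G))$.
\end{theorem}

In (b) the sum is over all spin-c structures. We will not assume that this isomorphism respects spin-c structures or gradings.

\section{Lattice homology in positive genus}\label{sec:lattice}

\subsection{The complex and statement of the result}

A \emph{coefficient set} is a finite set $B$ with an involution $\star$ and a function $A\colon B\to\frac12\Z$ such that $A(\star\xi)=-A(\xi)$. Suppose we are given a coefficient set $B_v$ for each vertex. Put $B=\prod_vB_v$, and let $\star_v$ be the involution of the $v$th factor. Define $\CL(G,B)=\prod_{K,\xi,E}R\,[K,\xi,E]$, where $\xi\in B$, with
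\begin{equation}\label{eq:latB}
\partial[K,\xi,E]=\sum_{v\in E}\Big(U^{\alpha_v}[K,\xi,E-v]
+U^{\beta_v}\big[K+2Qe_v+4A(\xi_v)e_v^*,\ \star_v\xi,\ E-v\big]\Big).
\end{equation}
Denote its homology by $\HL(G,B)$. We need two families of coefficient sets.
\begin{itemize}
\item $\Lambda_g$ is the monomial basis of the exterior algebra on a symplectic basis $p_1,q_1,\dots,p_g,q_g$, with $A=\deg-g$. On each factor $\{1,p_i,q_i,p_iq_i\}$, the involution exchanges $1$ with $p_iq_i$ and fixes $p_i$ and $q_i$.
\item $O_r$, for $r\ge0$, is the set of subsets $I\subset\{1,\dots,4r\}$, with $A(I)=|I|/2-r$. The involution takes complements.
\end{itemize}

Now give each vertex a genus $g_v$. Let $Y(G,\mathbf g)$ be the boundary of the corresponding plumbing of surfaces, and put $\Lambda=\prod_v\Lambda_{g_v}$. Write $A(\xi)\in\Z^V$ for the list of the $A(\xi_v)$, regarded when necessary as a covector. The differential preserves $K+2A(\xi)$ modulo $2Q\Z^V$. So $\CL(G,\Lambda)$ splits according to the spin-c structures on $Y(G,\mathbf g)$ that extend over the plumbing.

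The summand in which $K+2A(\xi)$ is congruent to a fixed $K_0$ has a cubical description. For $a\in\Z^V$ put
\begin{equation}\label{eq:w}
w_a(x)=\chi_{K_0}(x)-\tfrac12\sum_va_v(-1)^{x_v},
\end{equation}
and extend $w_a$ to the unit cubes of $\R^V$ by taking the maximum over the corners. For $\square=x+[0,1]^E$ and $\xi\in\Lambda$, let
\[
(\square,\xi)=[K,\star^x\xi,E],\qquad K=K_0+2Qx-2A(\star^x\xi),\qquad \star^x=\prod_v\star_v^{x_v}.
\]
With $a=A(\xi)$, we have $w_a(x+y)-w_a(x)=\chi_K(y)$ for $y\in\{0,1\}^E$. Hence \eqref{eq:latB} becomes
\begin{equation}\label{eq:cube}
\partial(\square,\xi)=\sum_{\text{facets }\square'}U^{w_a(\square)-w_a(\square')}(\square',\xi).
\end{equation}
Every generator of the summand has this form. The only coincidences are $(\square+z,\xi)=(\square,\star^z\xi)$ for $z\in\ker Q$. We give $U^j(\square,\xi)$ the degree
\begin{equation}\label{eq:deg}
\dim\square-2w_a(\square)-2j \pmod{K_0(\ker Q)}.
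\end{equation}

\begin{theorem}\label{thm:lattice}
For every weighted tree $G$ and all genera, there is an isomorphism of $R$-modules $\HFm(Y(G,\mathbf g))\simeq\HL(G,\Lambda)$ which respects spin-c structures and relative gradings.
\end{theorem}

\subsection{Two families of knots}

For a coefficient set $B$, let $N(B)$ be the surgery module whose complex is free on $B$, with zero differential and Alexander grading $A$, and in which $\tau(\xi)=\cV^{2A(\xi)}\star\xi$.

Let $\mathcal B_g\subset\#^{2g}S^1\times S^2$ be the Borromean knot. Then $Y(G,\mathbf g)$ is obtained by summing $\mathcal B_{g_v}$ onto each component of $L_G$ and doing surgery. Let $\mathcal O_r\subset\#^{4r}\R P^3$ be obtained from an unknot with framing $-2r$ by doing $-2$ surgery on $4r$ meridians.

\begin{lemma}\label{lem:knots}
$\mathcal X(\mathcal B_g)\simeq N(\Lambda_g)$ and $\mathcal X(\mathcal O_r)\simeq N(O_r)$.
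\end{lemma}

\begin{proof}
The first statement is the mod 2 reduction of a computation of Jabuka and Mark \cite{JM3}, and we recall the argument. By \cite[\S9]{OS1}, $C=C(\mathcal B_g)$ is free on $\Lambda_g$, with zero differential and with Alexander and Maslov gradings both equal to $A$. A class $\eta\in H_1$ acts by $\cV\iota_\eta+\cU\,\mathrm{PD}(\eta)\wedge$. The flip map is a graded $H_1$-equivariant isomorphism $C/(\cU=1)\to C/(\cV=1)$. Each side is free of rank one over $\Lambda^*H_1\otimes\F[U]$ on its unique element of top degree, so there is only one such isomorphism. Mod 2, conjugation by $\star$ exchanges $\iota_\eta$ with $\mathrm{PD}(\eta)\wedge$. Hence this isomorphism is $\star$, and the Alexander grading determines the power of $\cV$.

The knot $\mathcal O_r$ is the connected sum of $4r$ copies of the core of $\R P^3$, and its framing is the rational longitude. The core has a genus one diagram with one generator in each of the two spin-c structures, in Alexander gradings $\pm\frac14$. So $C(\mathcal O_r)$ is free on $O_r$, with one generator in each spin-c structure. The flip map changes the spin-c structure by the class of the knot. It therefore sends $I$ to a unit times the complement of $I$, and the Alexander grading again determines the unit.
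\end{proof}

Let $\mathcal C(G,B)$ be the cube $\mathcal C(L_G;J)$ formed with the modules $N(B_v)$, filtered by $|E|$.

\begin{lemma}\label{lem:E1}
The spectral sequence of $\mathcal C(G,B)$ has $(\mathcal E^1,d^1)=\CL(G,B)$. When $B=\Lambda$, this identification respects spin-c structures and relative gradings.
\end{lemma}

\begin{proof}
The $N(B_v)$ are free with zero differential. So by Theorem~\ref{thm:known}(a), $\mathcal E^1$ has generators $[K,E]\otimes\xi$. The map $\Phi^{L_v}\otimes\sigma$ gives the first term in \eqref{eq:latB}. The map $\Phi^{-L_v}\otimes\tau$ gives
\[
U^{\beta_v}\cV_v^{2A(\xi_v)}[K+2Qe_v,E-v]\otimes\star_v\xi.
\]
At $E-v$, multiplication by $\cV_v$ is an isomorphism raising the $v$th Alexander grading by one, so it adds $2e_v^*$ to $K$. This gives the second term.

For $B=\Lambda$, the total Alexander grading corresponds to $K+2A(\xi)$, which proves the claim about spin-c structures. Both gradings make $d^1$ homogeneous of degree $-1$, so it is enough to compare them at $E=\emptyset$. There the Maslov grading is that of the coefficient, plus a shift which depends only on the linking matrix and the total Alexander grading. As in genus zero, the shift changes by $-2\chi_{K_0}(x)$ when $K_0$ is replaced by $K_0+2Qx$. The coefficient $\star^x\xi$ has Maslov grading $\sum_va_v(-1)^{x_v}$. The sum of these is \eqref{eq:deg}.
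\end{proof}

\subsection{Trading coefficients for leaves}

Given integers $r_v\ge0$, put $O=\prod_vO_{r_v}$. Form a tree $G'$, with intersection form $Q'$, by attaching $4r_v$ leaves of weight $-2$ to each $v$ and lowering $m_v$ by $2r_v$.

\begin{lemma}\label{lem:leaves}
$\HL(G')\simeq\HL(G,O)$ as $R$-modules.
\end{lemma}

\begin{proof}
Regard $\CL(G')$ as a double complex, with one differential for the new leaves and one for $V$. Adding $2Q'e_\lambda$ to a covector lowers its value on the leaf $\lambda$ by $4$. So every orbit of characteristic covectors under these operations contains a unique $K'$ whose values on all the new leaves lie in $\{0,-2\}$. To $K'$ we associate the covector $K(e_v)=K'(e_v)-2r_v$ of $G$, and the element $\xi=(I_v)\in O$, where $I_v$ is the set of leaves at $v$ on which $K'$ vanishes. This is a bijection onto the pairs $(K,\xi)$. For $x\in\{0,1\}^V$ and leaf coordinates $y$,
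\[
\chi_{K'}(x,y)=\chi_K(x)+\sum_\lambda(y_\lambda^2-c_\lambda y_\lambda),\qquad
c_\lambda=x_{v(\lambda)}+\tfrac12K'(e_\lambda)\in\{-1,0,1\},
\]
where $v(\lambda)$ is the neighbor of $\lambda$.

Fix $K'$ and $E\subset V$. For the leaf differential, the corresponding factor is the cubical complex in the $y$ variables weighted by $\max_{x\in\{0,1\}^E}\chi_{K'}(x,y)$. This function is proper, and it does not increase when an integer coordinate $y_\lambda$ moves one step towards $0$. So its nonempty sublevel sets are compact, contractible, and contain $y=0$. The homology of the factor is therefore $R\,[K',E]$, in leaf dimension zero.

It remains to find the induced differential. The exponents are $\alpha_v(K,E)$ and $\beta_v(K,E)$, since $\chi_{K'}(x,0)=\chi_K(x)$. The covector $K'+2Q'e_v$ in the second term takes the value $2$ on the leaves in $I_v$. On the cube $E-v$ these leaves contribute $y_\lambda^2-y_\lambda$, which vanishes at both $0$ and $1$. So we may add $2Q'e_\lambda$ for each $\lambda\in I_v$ without changing the homology class. The result is normalized, with $I_v$ replaced by its complement, and its value on $e_v$ exceeds that of $K'$ by
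\[
2(m_v-2r_v)+2|I_v|=2m_v+4A(I_v).
\]
This is the differential \eqref{eq:latB}.
\end{proof}

\subsection{Degeneration of the spectral sequence}

\begin{proof}[Proof of Theorem~\ref{thm:lattice}]
For a finitely generated $R$-module $P$, put $\lambda_j(P)=\dim P/U^jP$. These numbers determine $P$. They do not increase on passing to a subquotient, and they are subadditive in extensions. So for a finitely filtered complex $C$ with $\mathcal E^2$ finitely generated,
\[
\lambda_j(H_*(C))\le\lambda_j(\mathcal E^\infty)\le\dots\le\lambda_j(\mathcal E^3)\le\lambda_j(\mathcal E^2).
\]
Call $C$ \emph{tight} if equality holds throughout for all $j$. A direct sum of two filtered complexes is tight if and only if both summands are.

\step{1} Each $\mathcal C(G,O)$ is tight. By Theorem~\ref{thm:sum} and Lemma~\ref{lem:knots}, its homology is $\HFm(Y(G'))$, which is finitely generated. By Lemmas~\ref{lem:E1} and~\ref{lem:leaves}, its $\mathcal E^2$ term is $\HL(G')$. These are isomorphic by Theorem~\ref{thm:known}(b).

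\step{2} Each spin-c summand of $\mathcal C(G,\Lambda)$ is tight. Indeed, $\mathcal C(G,B)$ is a finite direct sum of filtered complexes, indexed by a choice of a $\star$-orbit in each $B_v$. An orbit in $\Lambda_{g_v}$ is either a fixed point, which is isomorphic to $O_0$, or a pair with $A=\pm a$ for an integer $a\ge0$. Such a pair occurs in $O_r$ for $r=\max(a,1)$. So $\mathcal C(G,\Lambda)$ is a finite direct sum of summands of complexes $\mathcal C(G,O)$. Hence it is tight, and so is each of its summands.

\step{3} Let $C$ be a spin-c summand. By Theorem~\ref{thm:sum} and Lemma~\ref{lem:knots}, its homology $H$ is the corresponding summand of $\HFm(Y(G,\mathbf g))$. By tightness, $\mathcal E^{r+1}\simeq\mathcal E^r$ for $r\ge2$. Equality of ranks shows that the image of $d^r$ is torsion. Then
\[
\dim\operatorname{Tors}\mathcal E^{r+1}\le\dim\operatorname{Tors}\mathcal E^r-\dim\operatorname{Im}d^r,
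\]
so $d^r=0$. Thus $\mathcal E^2$ is the associated graded module of $H$. It follows that in each Maslov degree, $\dim H/U^jH\le\dim\mathcal E^2/U^j\mathcal E^2$. The totals over all degrees agree, so equality holds in each degree. These dimensions determine a direct sum of shifted cyclic modules. Therefore $H\simeq\mathcal E^2$ as graded $R$-modules, and Lemma~\ref{lem:E1} finishes the proof.
\end{proof}

\section{PFH of a separating multitwist}\label{sec:multi}

Suppose that all the $\gamma_i$ separate. Replacing $\gamma_i$ by $|n_i|$ parallel copies, we may assume that each curve is twisted once. Let $G$ be the dual tree. It has a vertex $v$ for each complementary region, of genus $g_v$, and an edge $e$ for each curve, with the sign $\epsilon_e=\pm1$ of its twist. Choose a vertex $v_0$ and orient the edges. For $x,a\in\Z^V$ put
\[
w_a(x)=\sum_{e\colon u\to v}\epsilon_e\binom{x_u-x_v}{2}+kx_{v_0}-\frac12\sum_va_v(-1)^{x_v},
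\qquad
\mu(a)=\prod_v\binom{2g_v}{g_v+a_v}.
\]
For $m\in\frac12\sum_va_v+\Z$, let $S_a(m)\subset\R^V$ be the union of the closed unit cubes, of all dimensions, whose corners all satisfy $w_a\le m$.

\begin{theorem}\label{thm:multi}
For a suitable origin of the $\Z/2k$-grading, and for every integer $j$,
\[
HP_j(\phi,d)\simeq\Theta_j\oplus\bigoplus_{a\in\Z^V}\ \bigoplus_{2m-q=j}H^q_c\big(S_a(m);\F\big)^{\oplus\mu(a)}.
\]
Here $\Theta_j=0$ if $d<g-1$, and $\dim\Theta_j=2^{2g-1}$ if $d>g-1$.
\end{theorem}

\begin{proof}
The manifold $Y_\phi$ bounds the achiral Lefschetz fibration over the disc whose only singular fiber is obtained by collapsing the curves. This is a plumbing along $G$. Two components of the fiber meet with sign $\epsilon_e$, and the sum $\mathbf 1$ of all the components lies in $\ker Q$. Hence
\[
Q(x,x)=-\sum_{e\colon u\to v}\epsilon_e(x_u-x_v)^2,\qquad\ker Q=\Z\mathbf 1.
\]
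Negating suitable coordinates makes every edge positive, and it preserves the cubes and the parities $(-1)^{x_v}$. So the cubical description in \S\ref{sec:lattice} applies with this $Q$.

The first two terms of $w_a$ are integer valued with quadratic part $-Q/2$. They therefore equal $\chi_{K_0}$ for a characteristic $K_0$, and $K_0(\mathbf 1)=-2k$. The restriction of $K_0$ to $Y_\phi$ vanishes on $T$, and $H^2(Y_\phi)$ is torsion-free. So $K_0$ defines $\s_h$ or its conjugate, and these have isomorphic Floer homology. By Theorem~\ref{thm:lattice}, $\HFm(Y_\phi,\s_h)$ is computed by \eqref{eq:cube}.

Translation by $\mathbf 1$ lowers the integer \eqref{eq:deg} by $2k\ne0$. So a monomial of degree congruent to $-j$ has exactly one expression $U^i(\square,\xi)$ for which this integer equals $-j$. Put $a=A(\xi)$ and $m=w_a(\square)+i$. The differential preserves $\xi$ and $m$. For fixed $\xi$ and $m$, it is the cellular boundary on the locally finite chains of $S_a(m)$, and the $q$-cells have degree $q-2m$. There are $\mu(a)$ elements $\xi$ with $A(\xi)=a$. Locally finite homology is dual to compactly supported cohomology, so Proposition~\ref{prop:theta} gives the result.
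\end{proof}

\section{A power of a single separating twist}\label{sec:single}

\subsection{The graded formula}

Let $\phi$ be as in Theorem~\ref{thm:rank}. Inverting $\phi$ dualizes the PFH and reverses its grading \cite[\S2]{HS}, so we assume $n>0$. Define functions of $u\in\Z$ by
\[
p(u)=\lfloor u/n\rfloor,\qquad f(0)=0,\qquad f(u+1)-f(u)=p(u).
\]
For integers $a_0,a_1\ge0$, put $s=a_0+a_1$ and
\begin{align*}
\ell(u)&=\min\{a_0-p(u),\ a_0+p(u-1),\ a_1+k-p(u),\ a_1-k+p(u-1)\},\\
\ell'(u)&=\min\{a_0-p(u-1),\ a_1-k+p(u)\}.
\end{align*}
Write $[\ell]=1+z^2+\dots+z^{2\ell-2}$, which is zero for $\ell\le0$. In $\Z[z]/(z^{2k}-1)$, define
\begin{align*}
P^1_a&=\sum_{u}z^{2f(u)+s-1-2\ell(u)}[\ell(u)],\\
P^0_a&=\begin{cases}
\displaystyle\sum_uz^{2f(u)-s}[\ell'(u)]&\text{if }|a_0-a_1|\le k,\\[2ex]
\displaystyle\sum_uz^{2f(u)-|a_0-a_1|-2\ell(u)}[\ell(u)]+2z^{\kappa-s}[\max(a_0,a_1)-k]&\text{otherwise.}
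\end{cases}
\end{align*}
Here $\kappa=nk(k-1)$ if $a_0>a_1$, and $\kappa=0$ if $a_1>a_0$. Finally, let $\nu_i(a)=\binom{2g_i}{g_i+a}$ for $a>0$, and $\nu_i(0)=\frac12\binom{2g_i}{g_i}$.

\begin{theorem}\label{thm:graded}
The Poincar\'e polynomial of $HP_*(\phi,d)$ is
\[
\sum_{a_0=0}^{g_0}\sum_{a_1=0}^{g_1}\nu_0(a_0)\nu_1(a_1)\,(P^0_a+P^1_a),
\]
with the additional term $2^{2g-1}(1+z+\dots+z^{2k-1})$ when $d>g-1$.
\end{theorem}

\subsection{Reduction to the plane}

In Theorem~\ref{thm:multi} the tree is now a path, with coordinates $x_0,y_1,\dots,y_{n-1},x_1$. The interior vertices have genus zero. We orient the edges from $x_0$ towards $x_1$, and take $v_0$ to be the last vertex.

\begin{lemma}\label{lem:plane}
The groups $H^*_c(S_a(m))$ are unchanged if $w_a$ is replaced by the function
\[
w(x_0,x_1)=f(x_0-x_1)+kx_1-\tfrac12\big(a_0(-1)^{x_0}+a_1(-1)^{x_1}\big)
\]
on $\Z^2$.
\end{lemma}

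\begin{proof}
Let $f_i$ be defined like $f$, with $i$ in place of $n$. Then $f_i(u)$ is the minimum of $\sum_{r=1}^i\binom{u_r}2$ subject to $\sum u_r=u$. It is attained exactly when the $u_r$ differ by at most one.

We eliminate the $y_i$ in order. At the $i$th stage, $y=y_i$ enters the current function $W$ through $f_i(x_0-y)+f_1(y-x')$, where $x'$ is the next coordinate. This expression is convex in $y$, with minimum $f_{i+1}(x_0-x')$. Its minimizers are the floor and ceiling of $\theta=(x_0+ix')/(i+1)$. Let $\overline W=\min_yW$.

Consider the projection from the sublevel set of $W$ to that of $\overline W$. It is proper. Its fiber over an interior point of a cube is the intersection, over the corners $b$ of the cube, of the nonempty intervals $I_b$ spanned by $\{y:W(b,y)\le m\}$. By the Vietoris--Begle theorem, it suffices to show that this intersection is nonempty. For intervals, it is enough that any two of them meet.

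Suppose $I_b\cap I_{b'}=\emptyset$. Then $b$ and $b'$ have no common minimizer. Their values of $\theta$ differ by at most one, so they are consecutive integers. Hence, after interchanging $b$ and $b'$ if necessary, both $x_0$ and $x'$ increase by one from $b$ to $b'$, and $i+1$ divides $u=x_0-x'$. In this case moving $y$ one step from the minimizer raises $W$ by exactly one, so $\overline W(b)=\overline W(b')=m$. Exchanging the $x_0$ coordinates of $b$ and $b'$ gives two more corners, whose values of $\overline W$ add up to
\[
2m+f_{i+1}(u+1)+f_{i+1}(u-1)-2f_{i+1}(u)=2m+1.
\]
This is impossible, since $\overline W\le m$ at every corner.
\end{proof}

\subsection{The cohomology of the planar sets}

Changing the sign of $a_i$ exchanges the roles of even and odd $x_i$. So from now on we take $a_0,a_1\ge0$, and for each $i$ we declare one parity of $x_i$ to be \emph{low} and the other \emph{high}. Put $\pi_i=1$ if $x_i$ is low and $\pi_i=-1$ if it is high. With $u=x_0-x_1$, we have $w(x)=f(u)+kx_1-\frac12(\pi_0a_0+\pi_1a_1)$, and
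\begin{equation}\label{eq:diffs}
\begin{aligned}
w(x+e_0)-w(x)&=\pi_0a_0+p(u),&\quad w(x-e_0)-w(x)&=\pi_0a_0-p(u-1),\\
w(x+e_1)-w(x)&=\pi_1a_1+k-p(u-1),&\quad w(x-e_1)-w(x)&=\pi_1a_1-k+p(u).
\end{aligned}
\end{equation}
Let $S\subset\R^2$ be the sublevel set at level $m\in s/2+\Z$. The function $F(u)=f(u)-ku$ is convex, and it attains its minimum $F_{\min}$ exactly for $nk\le u\le nk+n$.

\begin{lemma}\label{lem:cases}
Suppose $a_1\le a_0+k$. Then $H^2_c(S)=0$, and:
\begin{itemize}
\item[\rm(a)] $\dim H^1_c(S)$ is the number of points $x$ with both coordinates high and $w(x)-\ell(u)\le m<w(x)$.
\item[\rm(b)] If $a_0\le a_1+k$, then $\dim H^0_c(S)$ is the number of points $x$ with both coordinates low and $w(x)\le m<w(x)+\ell'(u)$.
\item[\rm(c)] If $a_0>a_1+k$, then $\dim H^0_c(S)$ is the number of points $x$ with $x_0$ low, $x_1$ high and $w(x)-\ell(u)\le m<w(x)$, plus the number of low values $j$ of $x_0$ with
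\[
0\le m-(F_{\min}+kj-s/2)<a_0-k.
\]
\end{itemize}
\end{lemma}

\begin{proof}
We treat the two ranges separately.

\step{1} Suppose $|a_0-a_1|\le k$. Filter the compactly supported cochains by the value of $x_0+x_1$ at the top corner of a cell. Each set $S\cap\{x_0+x_1\ge c\}$ is compact, so the resulting spectral sequence converges. The cells with a given top corner $x\in S$ form an acyclic complex, except in two cases:
\begin{itemize}
\item[(i)] $x-e_0$ and $x-e_1$ are not in $S$. This gives one generator in degree $0$.
\item[(ii)] $x-e_0$ and $x-e_1$ are in $S$, but $x'=x-e_0-e_1$ is not. This gives one generator in degree $1$.
\end{itemize}

In case (i), the two differences on the right of \eqref{eq:diffs} are positive. Adding them and using $p(u)-p(u-1)\le1$ gives $\pi_0a_0+\pi_1a_1>k$, so both coordinates of $x$ are low. Thus the points of type (i) are those listed in (b). At such a point,
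\[
a_0+p(u)\ge a_1-k+p(u),\qquad a_1+k-p(u-1)\ge a_0-p(u-1),
\]
so $x+e_0$ and $x+e_1$ are not in $S$ either. Hence $x$ is an isolated point of $S$. All the degree $0$ generators therefore survive, and the spectral sequence has no further differentials.

In case (ii), the two differences on the left of \eqref{eq:diffs}, evaluated at $x'$, are negative. Adding them gives $-\pi_0a_0-\pi_1a_1>k$, so both coordinates of $x'$ are high. The drops in $w$ from $x'$ to $x'+e_0$ and to $x'+e_1$ are then $a_0-p(u)$ and $a_1-k+p(u-1)$, and in the present range their minimum is $\ell(u)$. The drop to $x$ is $s-k$, which is at least their sum, so it imposes no further condition. This proves (a) in this range.

\step{2} Suppose $a_0>a_1+k$, and write $w(j,t)=F(j-t)+kj-\frac12(\pi_0a_0+\pi_1a_1)$. Let $R_j\subset\R$ be the row of $S$ at $x_0=j$. Let $C_j$ be the interval spanned by the integers $t$ that would satisfy $w(j,t)\le m$ if $\pi_1$ were $1$. Then $R_j\subset C_j$, and $R_j$ contains every low integer of $C_j$.

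Consequently, two consecutive components of $R_j$ are separated by a single high integer $t$, which we call a \emph{gap}. By \eqref{eq:diffs}, a high $t$ is a gap exactly when $w(j,t)-\ell(u)\le m<w(j,t)$, because in this range $\ell(u)$ is the minimum of its last two entries. The minimum of $F$ is attained at both parities, so the minimum of $w$ on row $j$ is $F_{\min}+kj-\frac12(\pi_0a_0+a_1)$.

Now let $j$ be high and $R_j\ne\emptyset$. For an integer $t\in C_j$,
\[
w(j\pm1,t\pm1)\le m\pm k-a_0+a_1<m.
\]
So the whole interval $C_j\pm1$ lies in $R_{j\pm1}$. It contains all the points of that row at which $F$ is minimal. We call the component of $R_{j\pm1}$ containing these points \emph{central}.

It follows that every integer point of $R_j$ lies in the central component of $R_{j+1}$, except possibly $t=\min C_j$ when $t\notin R_{j+1}$. In that case \eqref{eq:diffs} gives $p(u)>a_0$. Hence $p(u-1)\ge a_0>a_1+k$, and so $t+1\in R_j$. Similarly, the only possible exception for $R_{j-1}$ is $t=\max C_j$. In that case $p(u-1)<-a_0$, so $p(u)\le-a_0$ and $t-1\in R_j$. We conclude that each component of $R_j$ meets $R_{j\pm1}$ in a nonempty interval, which lies in the central component.

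Collapse each component of each slice $S\cap\{x_0=\text{const}\}$ to a point. This is a proper map onto a graph, with contractible fibers, so it preserves $H_c^*$. Each component of a high row $j$ gives a path joining the central components of rows $j-1$ and $j+1$. The nonempty high rows are those with $j$ below some bound. So the graph consists of a ray, with one extra loop for each gap in a high row, together with isolated vertices. There is one isolated vertex for each gap in a low row, and one more for each nonempty low row $j$ such that row $j-1$ is empty. A ray has $H^*_c=0$. Comparing the minima of rows $j$ and $j-1$ now gives (a) and (c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:graded}]
By Theorem~\ref{thm:multi} and Lemma~\ref{lem:plane}, we must sum over $a_0,a_1\ge0$, with weights $\nu_0(a_0)\nu_1(a_1)$, and over the four choices of low parities. A class in $H^q_c$ at level $m$ has degree $2m-q$.

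Suppose first that $a_1\le a_0+k$. Each point $x$ has a prescribed low/high pattern for exactly one of the four choices. Moving $x$ by $(1,1)$, with the pattern kept fixed, raises $2w$ by $2k$. So the number of classes of a given integer degree is found by taking one point for each $u$ and reading degrees mod $2k$. With Lemma~\ref{lem:cases}, this gives the sums over $u$ in $P^0_a$ and $P^1_a$. Each row is low for two of the choices, and $2F_{\min}\equiv nk(k-1)\pmod{2k}$. This gives the last term of $P^0_a$.

For $a_1>a_0+k$, use the substitution $(x_0,x_1)\mapsto(x_1+n(k+1),x_0)$. It changes $f(u)+kx_1$ by a constant, so Step 2 of Lemma~\ref{lem:cases} applies with the coordinates exchanged. The minimum of $w$ on a low column $x_1=j$ is $kj-s/2$, which accounts for $\kappa=0$.
\end{proof}

\subsection{Ranks and the contribution of wrapping flow lines}

\begin{proof}[Proof of Theorem~\ref{thm:rank}]
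Set $z=1$, and write $x^+=\max(x,0)$. We have $\ell(u)=\min\{b-p(u),\,b'+p(u-1)\}$, where $b=\min(a_0,a_1+k)$ and $b'=\min(a_0,a_1-k)$, so that $b+b'=M$. As $u$ varies, the pair $(p(u-1),p(u))$ takes each value $(i,i)$ exactly $n-1$ times and each value $(i-1,i)$ once. Since $\sum_i\min(i,M-i)^+=\rho(M)$, we get
\[
P^1_a(1)=(n-1)\rho(M)+\rho(M-1),
\]
which vanishes if $a_0a_1=0$. In the same way, if $|a_0-a_1|\le k$ then $M=s-k$ and
\[
P^0_a(1)=(n-1)\rho(M)+\rho(M+1)=P^1_a(1)+M^+.
\]
Otherwise $P^0_a(1)=P^1_a(1)+2(\max(a_0,a_1)-k)$. In both cases, $P^0_a(1)-P^1_a(1)$ is the sum of $(\pm a_0\pm a_1-k)^+$ over the four choices of signs.

By Vandermonde's identity, the weighted sum of these differences is $\sum_j\binom{2g}j(g-k-j)^+$. On the other hand,
\[
\dim H_*(\Sym^d\Sigma)=\sum_j\binom{2g}j(d+1-j)^+.
\]
These agree if $d<g-1$. If $d>g-1$, substituting $2g-j$ for $j$ shows that the second exceeds the first by $k2^{2g}$, which is $\dim\Theta$.
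\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sharp}]
Step 1 of the proof of \cite[Thm.~5.4]{HS} gives, for all genera,
\[
H_*(\delta_0)\simeq\bigoplus_{0\le p\le q\le d}\Lambda^{d-q}\F^{2g}\otimes C_{p,q},\qquad\dim C_{p,q}=2\min(p,q-p)+1.
\]
(The condition $p>1$ printed in the definition of $C_{p,q}$ there should read $p\ge1$, as the Euler characteristic requires.) Summing over $p$ and using Vandermonde's identity,
\[
\dim H_*(\delta_0)=\dim H_*(\Sym^d\Sigma)+2\sum_{a\in\Z^2}\mu(a)\rho(q),\qquad q=a_0+a_1+d-g.
\]
We compare this term by term with Theorem~\ref{thm:rank}. We always have $M-1\le q$.

Suppose $d\le\min(g_0,g_1)$, so that $d<g-1$ and $q=a_0+a_1-k-1$. A nonzero term has $q\ge2$ and $a_i\le g_i$, and so $a_0,a_1\ge q$. Then $M=q+1$, and the two sums agree. If instead $d>g_1$, say, then the term $a=(g_0,1)$ has $q\ge2$ and $M\le2$, so the inequality is strict.
\end{proof}

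\section{Nonseparating curves}\label{sec:loops}

\subsection{Homologically independent curves}

Return to a multitwist satisfying $(\dagger)$. The curves $\gamma_1,\dots,\gamma_l$ then lie in disjoint one-holed tori which miss the separating curves. Let $G$ be the plumbing tree of \S\ref{sec:multi} for the separating curves, with each $g_v$ lowered by the number of these tori in the region $v$.

For $I\subset\{1,\dots,l\}$, form a tree $G_I$ as follows. For each $i\in I$, let $\epsilon$ be the sign of $n_i$ and let $v$ be the region containing $\gamma_i$. Attach to $v$ a sphere of weight $-\epsilon$ carrying two leaves of weights $-2\epsilon$ and $-3\epsilon$, and add $-6\epsilon$ to $m_v$. By the standard resolution of the cusp, this sums a trefoil onto the component $L_v$, right-handed if $\epsilon=1$. The intersection form of $G_I$ has a kernel of rank one. Let $\HL(G_I,k)$ be the spin-c summand of $\HL(G_I,\Lambda)$ in which $K_0$ takes the value $2k$ on a generator of the kernel.

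\begin{theorem}\label{thm:loops}
Under the assumption $(\dagger)$,
\[
\dim HP_*(\phi,d)=\sum_{I\subset\{1,\dots,l\}}\dim\HL(G_I,k)\prod_{i\notin I}(2|n_i|-1),
\]
with the additional term $k\,2^{2g-l}|n_1\cdots n_l|$ when $d>g-1$.
\end{theorem}

Let $J_n$ be the binding of the open book whose page is a one-holed torus and whose monodromy is the $n$th power of a nonseparating twist. The following lemma should be compared with \cite{JM1}, and with \cite{BLZ} for $n=\pm1$.

\begin{lemma}\label{lem:loop}
For $n\ne0$, the module $\mathcal X(J_n)$ is equivalent, preserving Alexander gradings, to the sum of the module of a trefoil and $2|n|-1$ copies of the module of the unknot. The trefoil is right-handed if $n>0$ and left-handed if $n<0$.
\end{lemma}

\begin{proof}
We treat $n>0$; the other case follows by applying the argument to the dual complexes. Let $B(p,q)$ be the third component of the Borromean rings after $p$ and $q$ surgery on the other two. Then $J_n=B(n,0)$ and $B(1,1)$ is a trefoil. Also, $B(1,\infty)$ and $B(\infty,0)$ are unknots in $S^3$ and $S^1\times S^2$. The surgery exact triangles of \cite{OS1} therefore give $\dim\widehat{HFK}(J_1)\le4$, and inductively $\dim\widehat{HFK}(J_n)\le2n+2$.

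The ambient manifold is the connected sum of $S^1\times S^2$ with a lens space of order $n$. In each of its $n$ torsion spin-c structures, $\HFm$ is free on two generators of opposite parity. Take a model for $C(J_n)$ generated by $\widehat{HFK}(J_n)$. Since $J_n$ is fibered of genus one, there are generators $x_\pm$ of Alexander grading $\pm1$, with Maslov gradings differing by two, and all other generators have Alexander grading $0$. The twist preserves a nonvanishing vector field on the page, so the contact structure of the open book has $c_1=0$. Hence $x_+$ and $x_-$ lie in the same torsion spin-c structure.

That summand has Euler characteristic zero, so it contains two further generators $b,c$ of the opposite parity. By the bound on the dimension, it has no others, each remaining torsion summand has exactly two generators, and there are no other summands. The remaining summands have zero differential, since their homology has rank two.

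On $\langle x_\pm,b,c\rangle$, the differential has rank one over the fraction field. It stays nonzero on setting $(\cU,\cV)=(0,1)$ or $(1,0)$. It cannot map the $x_\pm$ to $\langle b,c\rangle$, for then the contact invariant of a Stein fillable structure would vanish, contradicting \cite{OS2}. So it maps $\langle b,c\rangle$ to $\langle x_\pm\rangle$. By homogeneity, after a change of basis, $\partial b=\cU x_++\cV x_-$ and $\partial c=0$. This is the complex of the right-handed trefoil plus one free generator.

Finally, in each spin-c structure the two generators of $\HFm$ have opposite parity. So there is only one homotopy class of graded flip map, and it is the sum of the flip maps of the two summands.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:loops}]
Split $\Sigma$ along the boundary of the one-holed torus containing $\gamma_i$. This exhibits $Y_\phi$ as $0$-surgery on $J'\#J_{n_i}$ for a nullhomologous knot $J'$. Apply Theorem~\ref{thm:sum} with $L=J'$. The part of $\HFm$ on which $c_1$ takes the value $2k$ on the fiber is the part in total Alexander grading $k$. By Lemma~\ref{lem:loop}, it is the sum of the corresponding group for $J'$ summed with a trefoil and $2|n_i|-1$ copies of the group for $J'$. Repeating this for each $i$ leaves the plumbed manifolds of the trees $G_I$. Now apply Theorem~\ref{thm:lattice} and Proposition~\ref{prop:theta}.
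\end{proof}

\subsection{The general case}\label{sec:general}

We have not computed the PFH of a multitwist in which homotopically distinct nonseparating curves satisfy a homological relation. The dual graph then has a cycle of length at least two. To treat it by the present method, one would need a formula for gluing together two boundary tori of a connected piece, which Theorem~\ref{thm:sum} does not provide. We have also left aside surfaces with boundary and the nonmonotone degree $d=g-1$.

The use of $\Z/2$ coefficients matters for our proof. Over $\Z$, the flip map of the Borromean knot has additional terms \cite{JM3}, so it is not a signed permutation of the monomial basis. It would be interesting to know whether these terms produce torsion in the PFH of a separating twist.

\end{document}
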